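# The complexity of computing the Teichmüller polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** For each fixed surface we compute the Teichmüller polynomial of a pseudo-Anosov mapping class deterministically, in time polynomial in the word length and the size of the answer. On punctured spheres and the once-punctured torus this is polynomial time. On every other surface the answer can be exponentially long, and computing just the size of its largest coefficient is #P-hard. We also give upper and lower bounds when the input is a veering triangulation.

## 1. Introduction

Let $S=S_{g,p}$ be the oriented surface of genus $g$ with $p$ punctures, where $3g-3+p\ge1$. For a pseudo-Anosov class $\psi\in\mathrm{Mod}(S)$, let $K$ be the cokernel of $\psi_*-1$ on $H_1(S;\mathbb Z)$, modulo torsion. The first homology of the mapping torus, modulo torsion, is $K\times\langle u\rangle$. Let $\Theta_\psi\in\mathbb Z[K][u^{\pm1}]$ be McMullen's Teichmüller polynomial [Mc] of the fibred face determined by $S$.

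For a Laurent polynomial $f$, write $\#f$ for its number of terms and $\mathrm{ht}(f)$ for the largest absolute value of a coefficient. Neither changes under multiplication by a unit or a change of basis.

### Previous results

Parlak [P1], building on Landry, Minsky and Taylor [LMT], gave algorithms for the taut and veering polynomials of any veering triangulation, and for any Teichmüller polynomial. For a triangulation with $n$ tetrahedra, her algorithm for the taut polynomial takes the gcd of $n+1$ symbolic $n\times n$ determinants. She later identified the taut polynomial with a twisted Alexander polynomial [P2], which gives a Fox calculus algorithm that is faster in practice. Special families are treated in [BWKJ, BL, LV, R, Su].

The first step, finding the veering triangulation, is well understood on a fixed punctured surface. Margalit, Strenner, Taylor and Yurttaş [MSTY] find the invariant lamination in polynomial time, and Bell [Bel] bounds the preperiod and period of its splitting sequence polynomially. For the polynomials themselves, I know of no previous polynomial bound on the running time and no lower bound.

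### New results

In Theorems A and B we fix $S$ and a finite generating set of $\mathrm{Mod}(S)$. The input is a word of length $\ell$ representing a pseudo-Anosov class $\psi$. Constants and degrees of polynomial bounds may depend on these fixed data. Hardness refers to polynomial-time Turing reductions.

**Theorem A.** *A deterministic algorithm lists the terms of $\Theta_\psi$ in time polynomial in $\ell+\#\Theta_\psi$.*

Up to a polynomial, this is the time needed to read the input and write the answer.

**Theorem B.**

1. *If $g=0$, then $\#\Theta_\psi=O(\ell^{p-1})$. If $(g,p)=(1,1)$, then $\#\Theta_\psi\le3$. In these cases $\Theta_\psi$ is computable in polynomial time.*
2. *For every other $S$, there are $\varepsilon>0$ and arbitrarily long inputs with $\#\Theta_\psi\ge2^{\varepsilon\ell}$. Moreover, computing the single integer $\mathrm{ht}(\Theta_\psi)$ is #P-hard. Both statements hold already for products $T_aT_b^{-1}$ of two separating Dehn twists.*

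**Theorem C.** *Let the input be a veering triangulation with $n$ tetrahedra.*

1. *If $f$ is its taut polynomial or either of its veering polynomials, then $f$ can be computed by a bounded-error randomised algorithm in time polynomial in $n+\#f$.*
2. *Computing a prescribed coefficient of the taut polynomial is #P-hard, even for layered triangulations.*

In C(2), a carried fibre is given, and the polynomial is normalised so that its term of lowest degree with respect to that fibre is $1$. The monomial is given as a cycle in the dual graph.

**Notation.** The symbol $\doteq$ means equality up to a unit. A bar inverts all monomials, and $|f|^2=f\bar f$. We write $\mathrm{CT}$ for the constant term, so $\|f\|^2=\mathrm{CT}\,|f|^2$ is the sum of the squares of the coefficients. For a matrix, $\Omega^*=\bar\Omega^{\mathsf T}$.

## 2. Finding the periodic splitting sequence

Train tracks are trivalent, birecurrent and taken up to isotopy. Splits may be left, right or central. Let $L$ be the attracting measured lamination, so $\psi L=\lambda L$ with $\lambda>1$. An *$L$-track* is a track that carries $L$ with all weights positive. These weights are determined by $L$, and we always split according to them.

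**Proposition 2.1.** *In time polynomial in $\ell$ one can compute a sequence of non-central splits of $L$-tracks*
$$\sigma_0\to\sigma_1\to\dots\to\sigma_n=\psi\sigma_0,\qquad n=O(\ell),$$
*together with the isomorphism $\sigma_0\to\sigma_n$ induced by $\psi$ and the maps $H_1(\sigma_i)\to H_1(S)$.*

For $p>0$ this is essentially [Bel] combined with [MSTY]. The proof below covers closed surfaces too. It is a quantitative version of Agol's periodicity argument [A, §3], and it uses the following results.

* **(F1)** Every measured lamination is carried by one of finitely many Dehn–Thurston tracks. In quadratic time one can find such a track carrying $L$, and a rational matrix whose largest real eigenvalue is $\lambda$ and whose corresponding positive eigenvectors represent $L$ [MSTY].
* **(F2)** The geodesic laminations carried by a track form a compact set in the Hausdorff topology. If $\Lambda$ is carried by $\tau$ and by $\sigma$, then collapsing a thin enough neighbourhood of $\Lambda$ gives a track that is carried by both and carries every lamination close to $\Lambda$ [PH, §§1.5–1.6].
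* **(F3)** If a recurrent track is carried by $\tau$ and maps onto $\tau$, it is obtained from $\tau$ by splits and shifts [PH, §2.4].
* **(F4)** Let $\mathrm{dist}$ denote distance in the marking graph between the vertex cycles of two tracks. The group $\mathrm{Mod}(S)$ acts properly and cocompactly on this graph. There is $Q=Q(S)$ such that a sequence of $m$ splits from $\tau$ to $\sigma$, through tracks whose vertex cycles fill $S$, satisfies $m/Q-Q\le\mathrm{dist}(\tau,\sigma)\le Qm+Q$ [MMS, §6]. This applies to $L$-tracks because $L$ fills.
* **(F5)** Conjugate pseudo-Anosov classes $\phi,\phi'$ have a conjugator of word length $O(|\phi|+|\phi'|)$ [MM, Theorem 7.2].

The degree of the algebraic integer $\lambda$ is bounded in terms of $S$, and $\log\lambda$ is bounded below by a positive constant. By (F1) and linear algebra of bounded size over $\mathbb Q(\lambda)$, we find an $L$-track $\tau_0$ from a fixed finite list. We scale $L$ so that its weights on $\tau_0$ lie in $\mathbb Z[\lambda]$ and have polynomial bit length.

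**Lemma 2.2.** *Let $\tau$ be an $L$-track and $w>0$. Repeatedly splitting large branches of weight greater than $w$ terminates. The resulting track $\tau[w]$ and the number of splits do not depend on the order. All weights of $\tau[w]$ are at most $w$.*

*Proof.* Suppose the process is infinite. Central splits reduce the number of branches, so we may assume that none occurs. Thicken $\tau$ to a union of foliated rectangles of length $1$, with heights equal to the weights. Each split prolongs two slits, cut along the leaves issuing from the cusps, by length at least $1$. Thus some slit grows to an infinite half-leaf.

This half-leaf is dense because $L$ is minimal. An initial segment therefore cuts every rectangle into strips of height less than $w$. From then on all weights are less than $w$, a contradiction.

Distinct large branches have no common switch, so their splits commute. This gives independence of the order. The last assertion holds because a branch of maximal weight is large. ∎

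**Lemma 2.3.** *If $L$-tracks $\tau,\sigma$ differ by a split or a shift, and $w$ is smaller than all their weights, then $\tau[w]=\sigma[w]$.*

*Proof.* For a split this follows from Lemma 2.2.

A shift involves three adjacent half-branches, of weights $a,b,c$ in this order, which merge into a branch $e$. Say $a$ and $b$ merge first in $\tau$, while $b$ and $c$ merge first in $\sigma$. We assume only that $b>w$, and induct on the number of splits from $\tau$ to $\tau[w]$.

If $e$ is not large, split a heaviest branch of $\tau$. Its weight exceeds $w$, and its switches are not those of the shift. It can therefore be split in $\sigma$ too, and the results differ by the same shift.

If $e$ is large, let $x$ be the weight leaving its far end on the side of $a$.

* If $x<a$, split $e$ and then the branch of weight $a+b$ in $\tau$, and split $e$ in $\sigma$. The results differ by a shift with weights $a-x,b,c$.
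* If $x=a$, the same splits give identical tracks.
* If $a<x<a+b$, split $e$ in both tracks, and then the branch of weight $a+b$ or $b+c$ respectively. The results are identical: $b$ divides into $x-a$, which joins $a$, and $a+b-x$, which joins $c$.
* The cases $x\ge a+b$ are symmetric to the first two.

Every branch split here has weight greater than $b$, so the induction applies. ∎

Fix a finite set $\mathcal T$ of tracks containing the Dehn–Thurston tracks (made trivalent), their recurrent subtracks, and a representative of every $\mathrm{Mod}(S)$-orbit of tracks.

**Lemma 2.4.** *Suppose $\rho\in\mathcal T$, $h\in\mathrm{Mod}(S)$, and $h\rho$ is an $L$-track. Then $\tau_0$ and $h\rho$ are joined through $L$-tracks by $O(|h|+1)$ splits, shifts and inverse splits. Every weight $x$ along the way satisfies $|\log x|\le\mathrm{poly}(\ell+|h|)$.*

*Proof.* First fix two tracks $\tau,\sigma$. By (F2) and compactness, finitely many tracks carried by both suffice to carry all laminations carried by both. Include their recurrent subtracks in this finite list. A measured lamination with positive weights on $\tau$ and $\sigma$ has positive weights on some track in the list, which then maps onto both. By (F3), $\tau$ and $\sigma$ are joined through that track by a number of moves bounded in terms of the pair $(\tau,\sigma)$.

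Now write $h=s_1\cdots s_m$ in the generators, and let $h_j=s_1\cdots s_j$. Choose $\tau_j\in\mathcal T$ carrying $h_j^{-1}L$ with positive weights, with $\tau_m=\rho$. Each pair $(h_{j-1}\tau_{j-1},h_j\tau_j)$ is a translate of $(\tau_{j-1},s_j\tau_j)$, and there are finitely many such pairs. This proves the first assertion.

Each move changes the weights by a bounded integer matrix. So every weight is a nonzero algebraic integer of bounded degree, all of whose conjugates have modulus at most $2^{\mathrm{poly}(\ell+|h|)}$. Its norm has absolute value at least $1$, which gives the lower bound. ∎

*Proof of Proposition 2.1.* If $\zeta\in\mathrm{Mod}(S)$ and $\zeta L=\kappa L$, then
$$(\zeta\tau)[w]=\zeta(\tau[\kappa w]).\tag{1}$$

*Periodicity.* Lemmas 2.3 and 2.4 give $\delta=2^{-\mathrm{poly}(\ell)}$ such that
$$\tau_0[w]=(\psi\tau_0)[w]=\psi(\tau_0[\lambda w])\qquad(w<\delta).$$
For any $w>0$ we may therefore define $\sigma(w)=\psi^{-k}\tau_0[\lambda^{-k}w]$, with $k$ large. Then $\sigma(w/\lambda)=\psi\sigma(w)$, and $\sigma(w)[w']=\sigma(w')$ for $w'\le w$.

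Put $w_0=\delta/2$ and $\sigma_0=\sigma(w_0)$. Splitting heaviest branches first leads from $\sigma_0$ to $\psi\sigma_0$, in $n$ splits say. None is central, since the two tracks have the same number of branches. This is Agol's periodic sequence.

*The period.* We have $\mathrm{dist}(\sigma_0,\psi^k\sigma_0)\le2\,\mathrm{dist}(\tau_0,\sigma_0)+O(k\ell)$, and these tracks are $kn$ splits apart. Apply (F4) and let $k\to\infty$ to get $n=O(\ell)$.

*The preperiod.* Write $\sigma_0=f\rho$ with $\rho\in\mathcal T$. By (F4), $|f^{-1}\psi f|=O(\ell)$. By (F5) there is $h$ of length $O(\ell)$ such that $\zeta=hf^{-1}$ commutes with $\psi$. Hence $\zeta L=\kappa L$ for some $\kappa>0$.

By (1) and Lemmas 2.3 and 2.4, $\zeta\sigma(w)=\sigma(w/\kappa)$ for small $w$. Since $\zeta$ commutes with $\psi$, this holds for all $w$. Thus $h\rho=\zeta\sigma_0=\sigma(w_1)$, where we may take $w_1$ to be the largest weight of $h\rho$.

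Lemma 2.4 gives $|\log(w_1/w_0)|\le\mathrm{poly}(\ell)$. So $h\rho$ and $\sigma_0$ are polynomially many periods apart. As $\mathrm{dist}(\tau_0,h\rho)=O(\ell)$, it follows that $\mathrm{dist}(\tau_0,\sigma_0)\le\mathrm{poly}(\ell)$. By (F4), polynomially many splits lead from $\tau_0$ to $\sigma_0$.

*The algorithm.* Compute $\tau_0[w_0]$ and $\tau_0[w_0/\lambda]$ with exact arithmetic, keeping track of the maps to $H_1(S)$. Each split adds $O(1)$ bits to the data.

List the boundedly many isomorphisms $\sigma_0\to\sigma_n$ that extend to orientation-preserving homeomorphisms of $S$, and choose one acting on $H_1(S)$ as $\psi$ does. It differs from $\psi$ by an element of the finite stabiliser of $\sigma_0$ that acts trivially on homology. Such an element is trivial: its Lefschetz number is $\chi(S)<0$, whereas a nontrivial periodic map has nonnegative Lefschetz number. ∎

## 3. The algorithm

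### A presentation by nonnegative matrices

Let $\tilde S\to S$ be the cover with deck group $K$, and let $F$ be the fraction field of $\mathbb Z[K]$. Let $E$ and $V$ be the numbers of branches and switches of $\sigma_0$. Both are bounded in terms of $S$.

By [Mc, §§2–3], $\Theta_\psi$ is the order over $\mathbb Z[K][u^{\pm1}]$ of the module of transversals
$$\mathcal M=\mathrm{coker}\big(\partial:\mathbb Z[K]^V\to\mathbb Z[K]^E\big).$$
Here $\partial$ sends a switch of $\tilde\sigma_0$ to its large branch minus its two small branches, and $u$ acts by a lift of the monodromy.

A split rewrites the split branch as a sum of three branches of the new track, and leaves the other branches unchanged. It sends the switch relations bijectively, up to sign, to the new switch relations. Composing the $n$ splits with $\tilde\psi^{-1}:\tilde\sigma_n\to\tilde\sigma_0$ gives matrices $P_E,P_V$ such that:

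* $P_E\partial=\partial P_V$, and $P_E$ induces the action of $u$;
* $P_E$ is a product of $n+1$ matrices whose entries are sums of at most three monomials, **with positive signs**;
* $P_V$ has exactly one nonzero entry, a signed monomial, in each row and column.

The order of $\mathcal M$ divides $\det(uI-P_E)$, so it can be taken to be monic in $u$. Localising, we see that
$$\Theta_\psi\text{ is the characteristic polynomial of }u\text{ on }\mathcal M\otimes F.\tag{2}$$
Let $d$ be its degree.

Suppose $K\ne1$. Then $\partial$ is injective. Indeed, the coefficients of a kernel element at the two ends of a branch agree up to a signed monomial. Going round a loop of class $h\neq1$ multiplies a coefficient by $\pm h^{\pm1}$, so all coefficients vanish. Hence $d=E-V$, and the power sums of the roots of $\Theta_\psi$ are
$$p_j=\mathrm{tr}\,P_E^j-\mathrm{tr}\,P_V^j.\tag{3}$$
This is a form of McMullen's determinant formula.

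To write down the matrices, choose a lifted spanning tree $\tilde Y_i$ of each $\sigma_i$. As bases use its vertices, and lifts of branches that touch it. Choose $\tilde Y_{i+1}$ so that its image under folding meets $\tilde Y_i$, and choose $\tilde\psi$ so that $\tilde\psi\tilde Y_0$ meets $\tilde Y_n$. Then:

> $(*)$ Each monomial in each of the $n+1$ factors of $P_E$ and $P_V$ is the class of a closed edge path of bounded length in some $\sigma_i$.

By Proposition 2.1 and a Smith normal form computation [KB], the factors can be computed in polynomial time, with exponents written in binary.

### Interpolation

The next lemma uses reduction modulo $x^q-1$, as in Garg and Schost [GS], and the familiar recovery of exponents from derivatives. Positivity supplies a deterministic stopping rule.

**Lemma 3.1.** *Let $f$ be the trace of a given product of matrices of Laurent polynomials with nonnegative integer coefficients and binary exponents. Then $f$ can be computed deterministically in time polynomial in the input size and $\#f$.*

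*Proof.* Bound the absolute values of the exponents of $f$ by a number $B$ of polynomial bit length, and substitute $x^{(2B+1)^{i-1}}$ for the $i$-th variable. This loses no information. So assume $f=\sum c_ex^e$, with exponents in an interval of length $D$, where $\log D$ is polynomially bounded.

For $q=1,2,\dots$, evaluate the product in $\mathbb Q[x,\epsilon]/(x^q-1,\epsilon^3)$ under the ring homomorphism $x^e\mapsto x^e(1+e\epsilon+e^2\epsilon^2/2)$. In time polynomial in $q$ and the input size, this gives
$$m_k(r)=\sum_{e\equiv r\ (\mathrm{mod}\ q)}c_ee^k\qquad(k=0,1,2).$$
Since $c_e\ge0$, the Cauchy–Schwarz equality $m_0(r)m_2(r)=m_1(r)^2$ holds exactly when at most one exponent lies in the class $r$. Stop when it holds for every $r$, and output
$$\sum_{m_0(r)\ne0}m_0(r)\,x^{m_1(r)/m_0(r)}.\tag{4}$$

The product of the positive differences of the exponents is at most $D^{(\#f)^2}$, while $\mathrm{lcm}(1,\dots,q)\ge2^{q-1}$. So some $q\le(\#f)^2\log_2D+2$ divides none of the differences, and the procedure stops by then. ∎

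*Proof of Theorem A.* If $K=1$, then (2) is linear algebra of bounded size over $\mathbb Q$.

Otherwise put $t=\#\Theta_\psi$. By Newton's identities, $p_j$ is a polynomial of degree at most $j$ in the coefficients of $\Theta_\psi$ with respect to $u$. Hence $\#p_j\le t^j$, and (3) gives
$$\#\,\mathrm{tr}\,P_E^j\le t^j+V.$$
Since $d$ is bounded, Lemma 3.1 computes $\mathrm{tr}\,P_E^j$ for all $j\le d$ in time polynomial in $\ell+t$. Compute $\mathrm{tr}\,P_V^j$ directly. Newton's identities then recover $\Theta_\psi$ by boundedly many operations on these polynomials. ∎

*Proof of Theorem B(1).* Let $g=0$. The class of a simple closed curve is, up to sign, a sum of distinct peripheral classes. A closed edge path of bounded length is homologous to a sum of boundedly many embedded cycles. So by $(*)$, each monomial in each factor is the image of a bounded vector of $H_1(S)=\mathbb Z^{p-1}$.

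Since $n=O(\ell)$, (3) and Newton's identities show that every $K$-monomial of $\Theta_\psi$ is the image of a vector of length $O(\ell)$. There are $O(\ell^{p-1})$ such vectors.

For $S_{1,1}$ we have $K=1$ and $d=2$. In both cases, apply Theorem A. ∎

## 4. The polynomial of a product of two twists

Let $a,b$ be simple closed curves that are trivial in $K$, with chosen closed lifts $\tilde a,\tilde b\subset\tilde S$. Define their *equivariant geometric intersection number* by
$$[a,b]=\sum_{h\in K}i(\tilde a,h\tilde b)\,h.$$
It has nonnegative coefficients, and $[b,a]=\overline{[a,b]}$. Changing a lift multiplies it by a monomial.

The following is an equivariant form of Thurston's computation [T]. Related formulas for Penner's construction appear in [Su, BL].

**Proposition 4.1.** *Let $\alpha=a_1\cup\dots\cup a_k$ and $\beta=b_1\cup\dots\cup b_k$ be multicurves in minimal position that fill a surface $S$, with the same number $s$ of crossings on every component. Let $\psi=T_\alpha T_\beta^{-1}$. Suppose that all components are trivial in $K$, and that $\Omega=([a_i,b_j])$ has nonzero determinant. Then, for a suitable choice of $u$,*
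$$\Theta_\psi\doteq(u-1)^{d-2k}\det\big((u-1)^2I-u\,\Omega\Omega^*\big).$$

*Proof.* Tile $S$ by unit squares, one for each crossing, with $\alpha$ horizontal and $\beta$ vertical. By [T], $T_\alpha$ and $T_\beta^{-1}$ are affine, with derivatives $\pm\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$ and $\pm\left(\begin{smallmatrix}1&0\\s&1\end{smallmatrix}\right)$, and their product is the pseudo-Anosov representative.

Let $S^\circ$ be the complement of the singular points. Let $\hat S\to S^\circ$ be the cover with group $K\times\mathbb Z/2$ obtained by combining $\tilde S$ with the orientation double cover of the foliation. It is a translation surface, possibly disconnected. Let $W$ be the $(-1)$-eigenspace of $\mathbb Z/2$ in $H_1(\hat S)\otimes_{\mathbb Z[K]}F$.

The dual of $\mathcal M\otimes F$ consists of the equivariant $F$-valued weights on $\tilde\sigma_0$ that satisfy the switch conditions. On the oriented double cover of the track, these weights are exactly the anti-invariant twisted $1$-cycles. Also, $\sigma_0$ is a spine of $S^\circ$ [A, §4].

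So by (2), $\Theta_\psi$ is the characteristic polynomial on $W$ of a lift of $\psi$ that preserves the orientation of the foliation. This holds up to inverting $u$ or applying the bar, and both operations preserve the claimed formula up to a unit.

Lift $T_\alpha$ and $T_\beta^{-1}$ to the simultaneous twists $\hat T_\alpha$ and $\hat T_\beta^{-1}$ in all lifted cylinders. Their derivatives have sign $+$, so their product is such a lift.

Let $\mathbf a_i\in W$ be the sum of the two preimages of $\tilde a_i$, oriented rightwards. Define $\mathbf b_j$ likewise, oriented upwards. All their crossings have the same sign. The equivariant intersection pairing therefore has matrix $\pm2\Omega$ between the $\mathbf a_i$ and the $\mathbf b_j$, and vanishes within each family. Thus these $2k$ classes are independent.

By the formula for a Dehn twist on homology, both lifted twists act trivially on $W$ modulo the span of these classes. Also, $\hat T_\alpha$ fixes each $\mathbf a_i$, $\hat T_\beta^{-1}$ fixes each $\mathbf b_j$, and
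$$\hat T_\alpha\mathbf b_j=\mathbf b_j+\sum_i[b_j,a_i]\,\mathbf a_i,\qquad \hat T_\beta^{-1}\mathbf a_i=\mathbf a_i+\sum_j[a_i,b_j]\,\mathbf b_j .$$
The result follows because $\left(\begin{smallmatrix}I&X\\0&I\end{smallmatrix}\right)\left(\begin{smallmatrix}I&0\\Y&I\end{smallmatrix}\right)$ has characteristic polynomial $\det((u-1)^2I-uXY)$. ∎

**Corollary 4.2.** *Let $a,b$ be null-homologous curves that fill $S$, and let $\psi=T_aT_b^{-1}$. Then $K=H_1(S)$, $\#\Theta_\psi\ge\#[a,b]$, and*
$$\mathrm{ht}(\Theta_\psi)=\binom d{\lfloor d/2\rfloor}+\binom{d-2}{\lfloor d/2\rfloor-1}\,\big\|[a,b]\big\|^2 .$$

*Proof.* Both twists act trivially on homology. By Proposition 4.1, the coefficient of $u^j$ is
$$(-1)^{d-j}\left(\binom dj+\binom{d-2}{j-1}\big|[a,b]\big|^2\right).$$
The polynomial $|[a,b]|^2$ has nonnegative coefficients and at least $\#[a,b]$ terms. By Cauchy–Schwarz its largest coefficient is its constant term. Both binomial coefficients are maximal at $j=\lfloor d/2\rfloor$. ∎

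## 5. Multiplying intersection numbers by twisting

In Sections 5 and 6, $K=H_1(S)$. Curves appearing in brackets are essential, non-peripheral and null-homologous, and come with chosen lifts. We lift $T_c$ to the simultaneous twist about all lifts of $c$. This lift commutes with $K$ and preserves brackets.

For curves $x,y$ crossing $c$, let $d_c(x,y)$ be the diameter of the union of their projections to the arc graph of the annular cover of $c$ [MM, §2.4]. Distinct arcs with intersection number $i$ are at distance $1+i$ in that graph. The function $d_c$ satisfies the triangle inequality and is at most $1$ on disjoint curves. There is a constant $C\ge6$ with the following properties.

* **(A1)** $d_c(x,T_c^nx)\ge|n|-C$ [MM, §2.4].
* **(A2)** If $x$ and $c'$ cross $c$ and $d_c(x,c')>C$, then $x$ crosses $c'$ and $d_{c'}(x,c)\le C$. This is Behrstock's inequality [Beh, Theorem 4.3].

The classical estimate for $i(a,T_c^nb)$ has an additive error. We need an exact statement.

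**Lemma 5.1.** *If $a$ and $b$ cross $c$, and $n\ge d_c(a,b)+2C$, then*
$$[a,T_c^{n+1}b]-[a,T_c^nb]=[a,c]\,[c,b].$$

*Proof.* Let $U=(\mathbb R/\mathbb Z)\times[0,1]$ be an annulus about $c$, met minimally by $a$ and $b$. Give its complement a hyperbolic metric with geodesic boundary. Outside $U$, make the arcs of $a$ and $b$ geodesics perpendicular to the boundary, pushing parallel copies slightly apart.

The universal cover is a tree-like union of strips covering $U$ and pieces covering its complement. Lifts of $a$ and $b$ do not backtrack in this tree. Within a piece, two lifted arcs cross at most once, and *they are disjoint if they end on a common boundary line*.

Let $b_n$ represent $T_c^nb$ and agree with $b$ outside $U$. Inside $U$ make all arcs straight. An arc from $(x,0)$ to $(x+s,1)$ has *displacement* $s\in\mathbb R$, and we choose coordinates so that a twist adds $1$ to it. Disjoint arcs have displacements differing by less than $1$. Let $n_0$ be the least $n$ for which every displacement of $b_n$ exceeds every displacement of $a$.

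*For $n\ge n_0$, the curves $a$ and $b_n$ are in minimal position.* Suppose that two lifts to the universal cover bound a bigon. If a corner lay in a piece, the two sides would either cross again in that piece or leave it through a common boundary line. Both are impossible. So both corners lie in strips, and these strips are distinct because the arcs are straight.

Orient both sides from one corner to the other. They traverse each of the two strips in a common direction, with $b_n$ having the greater displacement. The two crossings therefore have the same sign, which is impossible for a bigon.

It follows that for $n\ge n_0$ we can compute $[a,b_n]$ by counting crossings in $\tilde S$. Increasing $n$ by $1$ adds exactly one crossing for each pair consisting of an arc of $\tilde a$ and an arc of $h\tilde b_n$ in the same lift of $U$. The number of such pairs is $\sum_{k\in K}i(\tilde a,k\tilde c)\,i(k\tilde c,h\tilde b)$. This is the coefficient of $h$ in $[a,c][c,b]$.

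It remains to bound $n_0$. Displacements of $a$ and $b_{n_0}$ differ by less than $3$. Consider a lift of each curve crossing the core of the annular cover. These lifts cross at most three times in the core annulus.

They also cross at most once on each side of it. To see this, lift them to lines $x,y$ crossing one strip, and let $t$ generate the stabiliser of that strip. If $x$ and $t^jy$ cross on a given side, they must leave the adjacent piece through the same boundary line. This happens for at most one $j$, and those two lines cross at most once.

Hence $d_c(a,b_{n_0})\le6$. By (A1), $n_0\le d_c(b,b_{n_0})+C\le d_c(a,b)+2C$. ∎

**Lemma 5.2.** *Let $c_0,\dots,c_{r+1}$ be curves, each crossing the next, with $r\geq1$. Suppose $d_{c_i}(c_{i-1},c_{i+1})\le D$ for $1\le i\le r$, where $D$ is an integer. For integers $N_i\ge N_0:=D+4C$, put*
$$b=T_{c_1}^{N_1}\cdots T_{c_r}^{N_r}c_{r+1},\qquad \Pi=\prod_{i=0}^r[c_i,c_{i+1}].$$

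1. *$[c_0,b]$ is a polynomial in $N_1,\dots,N_r$ of degree at most one in each. Its coefficient of $N_1\cdots N_r$ is $\Pi$.*
2. *If all $N_i>N_0$, then $[c_0,b]\ge\Pi$ coefficientwise.*
3. *If $c_0$ and $c_1$ fill $S$, so do $c_0$ and $b$.*

*Proof.* Put $x_r=c_{r+1}$ and $x_{i-1}=T_{c_i}^{N_i}x_i$, so that $x_0=b$. We claim that $x_i$ crosses $c_i$ and $d_{c_i}(x_i,c_{i+1})\le C$. This is clear for $i=r$. If it holds for $i$, then (A1) gives
$$d_{c_i}(x_{i-1},c_{i-1})\ge N_i-2C-D\ge2C,\tag{5}$$
and (A2) gives the claim for $i-1$.

Symmetrically, $y_i=T_{c_{i-1}}^{-N_{i-1}}\cdots T_{c_1}^{-N_1}c_0$ crosses $c_i$, and $d_{c_i}(y_i,c_{i-1})\le C$. So $d_{c_i}(y_i,x_i)\le D+2C$.

Since $[c_0,b]=[y_i,T_{c_i}^{N_i}x_i]$, Lemma 5.1 shows that $[c_0,b]$ is affine in each $N_i\ge N_0$ separately. It is therefore a polynomial of the stated form. Its slope in $N_1$ is $[c_0,c_1][c_1,x_1]$, and its value at $N_1=N_0$ has nonnegative coefficients. Induction on $r$, applied to $[c_1,x_1]$, proves (1) and (2).

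For (3), a curve disjoint from $c_0$ and $b$ would cross $c_1$. This would give $d_{c_1}(c_0,b)\le2$, contradicting (5). ∎

## 6. Proof of Theorem B(2)

Now $g\ge1$ and $\chi(S)\le-2$. Fix a one-holed torus $Z\subset S$ with boundary $c$, and an essential pair of pants $Y$ on the other side of $c$. The other two holes of $Y$ may be punctures. Let $\eta\in H_1(S)$ be the class of one of them; it may be zero.

Identify $H_1(Z)$ with $\mathbb Z^2$, and put $\gamma=(1,0)^{\mathsf T}$. Write $z^v$ for the monomial of a homology class $v$. Fix a null-homologous curve $a$ that fills $S$ together with $c$, such as the image of $c$ under a high power of a pseudo-Anosov class.

**Lemma 6.1.** *There is a null-homologous curve $c'$ such that, for every mapping class $f$ supported in $Z$,*
$$[c,fc']\doteq(1+z^{f_*\gamma})(1+z^\eta).$$

*Proof.* Cut $Z$ along a curve of class $\gamma$ to obtain a pair of pants $Z'$. In the four-holed sphere $Z'\cup Y$, choose a curve $e$ with $i(e,c)=2$, and put $c'=T_e(c)$. Then $c'$ is null-homologous and $i(c,c')=4$.

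The curve $fc'$ consists of four essential arcs, lying alternately in $f(Z')$ and $Y$. Close each arc up along $c$. This gives classes $v_1,w_1,v_2,w_2$ with $v_i=\pm f_*\gamma$ and $w_i=\pm\eta$, and their sum is zero.

The class $f_*\gamma$ has nonzero intersection number with a class in $H_1(Z)$, whereas $\eta$ does not. Hence $v_2=-v_1$ and $w_2=-w_1$. So the four crossings on a suitable lift of $fc'$ lie on the translates of $\tilde c$ by $0$, $v_1$, $v_1+w_1$ and $w_1$. ∎

Set
$$A=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad X=\begin{pmatrix}1&1\\3&4\end{pmatrix}.$$
Both lie in $\mathrm{SL}_2(\mathbb Z)$. Fix mapping classes $f_A,f_X$ supported in $Z$ that induce them.

### Exponentially many terms

Apply Lemma 5.2 to the chain
$$a,\ c,\ f_Ac',\ c,\ f_A^2c',\ c,\ \dots,\ f_A^mc',\ c,\ f_A^ma .$$
Since $f_A$ preserves $c$, we can choose $D$ independently of $m$. Take every $N_i$ equal to the constant $N=N_0+1$. As $f_A$ commutes with $T_c$, the product telescopes to
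$$b=T_c^N\,(f_AT_{c'}^NT_c^N)^m\,a .$$
So $\psi=T_aT_b^{-1}$ is given by a word of length $O(m)$. It is pseudo-Anosov by Lemma 5.2(3).

The product $\Pi$ is a nonzero polynomial with nonnegative coefficients times $\prod_{j=1}^m(1+z^{A^j\gamma})$. The first coordinates $2,5,13,\dots$ of the vectors $A^j\gamma$ more than double at each step, so their subset sums are distinct. By Corollary 4.2 and Lemma 5.2(2),
$$\#\Theta_\psi\ge\#[a,b]\ge\#\Pi\ge2^m.$$

### A hard counting problem

For a graph $G$ with oriented edges, define
$$\mathcal Z(G)=\sum_\varphi6^{n_0(\varphi)}4^{n_1(\varphi)}.$$
The sum is over all flows (that is, $1$-cycles) $\varphi$ with values in $\{0,\pm1,\pm2\}$, and $n_i(\varphi)$ counts the edges with $|\varphi|=i$.

**Lemma 6.2.** *Computing $\mathcal Z$ on bipartite graphs is #P-hard.*

*Proof.* Let $G$ be any graph with $m$ edges. Replace each edge by a path of length $2k$, obtaining a bipartite graph $G_k$. If $\nu(n_0,n_1)$ counts the flows on $G$ with the given statistics, then
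$$\mathcal Z(G_k)=\sum_{n_0,n_1}\nu(n_0,n_1)\,(6^{n_0}4^{n_1})^{2k}.$$
The numbers $6^{n_0}4^{n_1}$ are distinct. So the values for $1\le k\le(m+1)^2$ determine all $\nu(n_0,n_1)$ through a Vandermonde system. But $\nu(0,m)$ is the number of Eulerian orientations of $G$, and computing this is #P-complete [MW]. ∎

### The reduction

Let $G$ be bipartite, with $m$ edges and no isolated vertices. Number all its vertices $1,2,\dots$, and orient its edges from left to right.

*Step 1: encoding edges by short words.* Write $X=X_+-X_-$, where
$$X_+=\begin{pmatrix}3&1\\1&2\end{pmatrix},\qquad X_-=\begin{pmatrix}2&0\\-2&-2\end{pmatrix}.$$
Direct multiplication gives $X_+A=AX_+$ and $X_-A=A^{-1}X_-$. Hence
$$A^{s+t}XA^{s-t}=A^{2s}X_+-A^{2t}X_- .\tag{6}$$

Let $J=m+C'$, with $C'$ a large constant. Put $v_i=A^{2iJ}X_+\gamma$ for a left vertex $i$, and $v_j=A^{2jJ}X_-\gamma$ for a right vertex $j$. For an edge $e$ from $i$ to $j$, put
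$$f_e=f_A^{(i+j)J}\,f_X\,f_A^{(i-j)J}.$$
This word has length $O(m^2)$, and (6) gives $(f_e)_*\gamma=v_i-v_j$.

No nonzero integer vector lies on the contracting eigenline of $A$. So the length of $v_i$ is comparable to $\mu^{2iJ}$, where $\mu=(3+\sqrt5)/2$. Consider a nontrivial integer combination $\sum k_iv_i$ with all $|k_i|\le2m$. For large $C'$ its last nonzero term dominates, so its length is at least a fixed positive multiple of $\mu^{2J}$.

Now define
$$R=\big|[a,c]\big|^4\,\big|1+z^\eta\big|^{4m}.$$
Its exponents have length $O(m)$. So for large $C'$, no such nontrivial combination is an exponent of $R$. The constant term $\mathrm{CT}(R)$ is positive and computable in polynomial time.

*Step 2: the leading coefficient.* Number the edges $e_1,\dots,e_m$, and apply Lemma 5.2 to the chain
$$a,\ c,\ f_{e_1}c',\ c,\ \dots,\ f_{e_m}c',\ c,\ a .$$
Here $r=2m+1$. By Lemma 6.1,
$$|\Pi|^2=R\prod_{e=(i,j)}\big|1+z^{v_i-v_j}\big|^4 .$$
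Expand each factor using $|1+x|^4=x^{-2}+4x^{-1}+6+4x+x^2$.

A choice of one term for each edge is a function $\varphi$ on the edges with values in $\{0,\pm1,\pm2\}$. It contributes the coefficient $6^{n_0(\varphi)}4^{n_1(\varphi)}$ and the exponent $\sum k_iv_i$, where $k_i$ is the net outflow at $i$. By Step 1, only flows contribute to the constant term. Therefore
$$\|\Pi\|^2=\mathrm{CT}(R)\,\mathcal Z(G).\tag{7}$$

*Step 3: interpolation.* The classes $f_A,f_X$ preserve $c$, so they act by isometries for $d_c$. The triangle inequality gives $d_c(c',f_ec')=O(m^2)$. We may therefore take $D$, and hence $N_0$, to be a fixed multiple of $m^2$.

For $N=N_0,\dots,N_0+2r$, let $b_N$ be the curve of Lemma 5.2 with all exponents equal to $N$. Each $\psi_N=T_aT_{b_N}^{-1}$ is pseudo-Anosov. Since $b_N$ is the image of $a$ under an explicit word of polynomial length, a word for $\psi_N$ can be written down in polynomial time.

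Compute its degree $d=E-V$ by Proposition 2.1. By Corollary 4.2, the integer $\mathrm{ht}(\Theta_{\psi_N})$ then determines $\|[a,b_N]\|^2$. By Lemma 5.2(1), the latter is a polynomial in $N$ of degree $2r$ with leading coefficient $\|\Pi\|^2$.

Interpolation from these $2r+1$ values gives $\|\Pi\|^2$, and (7) gives $\mathcal Z(G)$. By Lemma 6.2, computing the height is #P-hard. This completes the proof of Theorem B. ∎

## 7. Proof of Theorem C

### The upper bound

Let $M$ be the triangulated manifold, and let $\pi:\pi_1M\to H=H_1(M)/\text{torsion}$ be the projection. By [KB], it can be computed in polynomial time. Each veering polynomial is the determinant of an explicit $n\times n$ matrix over $\mathbb Z[H]$ [P1, §6].

We first reduce the taut polynomial $\Theta$ to one determinant, by the standard argument of Wada [W]. By [P2, Theorem 5.7], $\Theta$ is the twisted Alexander polynomial for $\rho=\omega\otimes\pi$. Here $\omega:\pi_1M\to\{\pm1\}$ is the edge-orientation character, which is read off from the triangulation.

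The dual spine gives a presentation with generators $x_1,\dots,x_{n+1}$ and $n$ relations. Then $\Theta$ is the gcd of the maximal minors $\Delta_j$ of its twisted Fox matrix. This matrix annihilates the vector $(\rho(x_j)-1)_j$, so Cramer's rule gives
$$\delta\,\Delta_j\doteq(\rho(x_j)-1)\,\Theta,\qquad\delta=\gcd_i(\rho(x_i)-1).$$

The polynomials $\rho(x_i)-1$ have at most one common zero in $\mathrm{Hom}(H,\mathbb C^*)$, and its coordinates are $\pm1$. Thus $\delta=1$ if $H$ has rank at least two. If $H=\langle t\rangle$, then $\delta$ is $1$, $t-1$ or $t+1$, and evaluation at $\pm1$ decides which.

Choose $j$ with $\pi(x_j)\ne1$. Then $\delta\Delta_j$ has at most $2\,\#\Theta$ terms. Long division by $\rho(x_j)-1$ recovers $\Theta$ from it, one term per step.

It remains to expand a determinant $f$ in time polynomial in $n+\#f$. Run the procedure of Lemma 3.1, computing $m_0$ and $m_1$ with Berkowitz's division-free determinant algorithm [Ber]. As the coefficients may now be negative, we replace the stopping rule by a random test.

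Discard the candidate (4) if its exponents are not integers in the allowed range. Otherwise compare it with the determinant at a random nonzero point of a prime field. Take the prime larger than $2^{q+3}D+1$, and larger than twice an a priori bound $2^{\mathrm{poly}(n)}$ on the sum of the absolute values of the coefficients of $f$.

A wrong candidate then passes with probability at most $2^{-q-3}$, so the total error probability is at most $1/8$. The correct candidate appears for some $q\le(\#f)^2\log_2D+2$. This proves C(1).

### The lower bound

Counting perfect matchings in cubic bipartite graphs is #P-complete [DL]. Let $G$ be such a graph, with $k$ vertices on each side. We may assume that it is connected.

First choose signs on the edges so that the signed biadjacency matrix is nonsingular. To do this, put a perfect matching on the diagonal and give all other edges sign $+$. Then choose the diagonal signs successively so that every leading principal minor is nonzero.

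Take one unit square for each edge. For each left vertex, glue its three squares into a horizontal cylinder. For each right vertex, glue its three squares into a vertical cylinder, first rotating those of sign $-$ through a half-turn. Remove all corners, and call the resulting oriented surface $S$. It has $\chi(S)=-3k$.

Let $\alpha,\beta$ be the horizontal and vertical core multicurves, and put $\psi=T_\alpha T_\beta^{-1}$. Its derivative is $\pm\left(\begin{smallmatrix}1&3\\0&1\end{smallmatrix}\right)\left(\begin{smallmatrix}1&0\\3&1\end{smallmatrix}\right)$.

The tetrahedra of the veering triangulation of $\psi$ correspond to the maximal rectangles of its invariant foliations [Gu]. Since every corner is a puncture, these rectangles develop onto the maximal rectangles of $\mathbb R^2\setminus\mathbb Z^2$. So we obtain the triangulation from the six flips of the corresponding once-punctured torus bundle, performing each flip on all $3k$ edges of that slope. It has $18k$ tetrahedra and can be built in polynomial time. All singularities are punctures, so its taut polynomial is $\Theta_\psi$ [LMT, Theorem 7.1].

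The algebraic intersection matrix of $\alpha$ with $\beta$ is the signed biadjacency matrix. So $\psi_*-1$ is invertible on the rational span of the core curves, and its image lies in that span. It follows that $K=H_1(G)$.

The matrix $\Omega$ of Proposition 4.1 is therefore the biadjacency matrix with each edge replaced by its monomial in the universal abelian cover of $G$. Two distinct matchings on the same vertices differ by a nonzero cycle, so they give distinct monomials in the corresponding minor. In particular $\det\Omega\ne0$.

Let $e_j$ be the sum of $|\Delta|^2$ over all $j\times j$ minors $\Delta$ of $\Omega$. Then $\mathrm{CT}(e_j)$ is the number of matchings with $j$ edges; compare Godsil and Gutman [GG]. Since $d=-\chi(S)=3k$, Proposition 4.1 and the Cauchy–Binet formula give the normalised polynomial
$$\Theta_\psi=\sum_{j=0}^k(-u)^j(1-u)^{3k-2j}e_j .$$

The two lifted twists in the proof of Proposition 4.1 map each positive quadrant at a corner into itself. Their product thus preserves every expanding prong. So $u$ is the class of the boundary curve that follows such a prong once round the mapping torus. Tracing it through the six layers of flips gives a cycle in the dual graph.

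The coefficients of $1,u,\dots,u^k$ now determine $\mathrm{CT}(e_0),\dots,\mathrm{CT}(e_k)$ by a triangular system with diagonal entries $\pm1$. The last of these numbers counts the perfect matchings of $G$. This proves C(2). ∎
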